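\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Damping Laws of Rabi Oscillations Under Passive Measurement:\\
A Sharp Bound and a Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Random, passive measurements by an environment have been proposed to explain why the damping of Rabi oscillations depends on the Rabi frequency. So far the proposal has been examined one scenario at a time. We treat all scenarios together. If the environment acts by measuring and re-preparing a two-level system, then the damping rates under any two drives differ by at most a universal factor, $R\approx3.0326$. The events may have arbitrary correlations, bases, state-dependent rates and classical feedback. The constant is optimal, and its excess over $3$ is a geometric phase effect. For stationary measurements of the population we then find every continuous damping law attainable in the limit of weak damping. Events that leave separate records give a family whose rates vary by at most a factor of $3$. Events made indistinguishable by a shared record give exactly the L\'evy--Khintchine functions, among them every power of the Rabi frequency up to the second. The law $(1+n)^{0.7}$ reported for a trapped ion lies outside the first family and, in the Lamb--Dicke limit, inside the second.
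\end{abstract}

\maketitle

\section{Introduction}

A resonant gate on a qubit is a fraction of a Rabi cycle, so it matters in practice how the damping of that cycle changes with the strength of the drive. The same dependence is of basic interest, because it is one of the few things an experimenter can learn about an environment that cannot be controlled.

Bryant~\cite{bryant1} proposed that the environment passively measures, and thereby re-prepares, members of the experimental ensemble at random instants. His scenario with distinguishable events did not reproduce the observed dependence on the Rabi frequency. A second scenario, with nested binomial weights meant to express indistinguishability, numerically matched the law $\gamma_n/\gamma_0\approx(1+n)^{0.7}$ of Ref.~\cite{meekhof} for a suitable time scale. He concluded, there and in later work~\cite{bryant2}, that the dependence is an effect of indistinguishability.

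Unitary evolution interrupted at random times has also been solved for Poisson and renewal sequences of events~\cite{clauser,das,dattagupta}. Each of these calculations fixes the statistics in advance. None can tell us what a different sequence of measurements might do, and that is what one must know before inferring a mechanism from a damping law. To our knowledge, no bound or classification valid for arbitrary statistics has been given.

We define a general passive environment in Section~\ref{sec:passive}. In Section~\ref{sec:consequences} we prove that a change of drive alters its damping by at most a factor $R\approx3.0326$, and that no smaller factor will do.

As an application, in Section~\ref{sec:ap} we determine all damping laws produced by stationary measurements of the population, first for distinguishable events and then for indistinguishable ones. We also obtain an inequality for measured populations that needs no limit and no assumed line shape. Section~\ref{sec:role} explains in what sense Bryant's conclusion becomes a theorem.

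\section{Passive Measurements}
\label{sec:passive}

Let $\hbar=1$ and $\sigma_z=\ket{e}\bra{e}-\ket{g}\bra{g}$. A resonant drive with Rabi frequency $\Omega$ is described by
\begin{equation}
H=\tfrac12\omega\sigma_x,\qquad \omega=2\Omega>0 .
\end{equation}
The system is prepared at time $0$ and read out at time $t$. We call its environment \emph{passive} if it acts as follows.
\begin{enumerate}
\item A classical random variable $r$ fixes a locally integrable matrix function $K(u)\geq0$. Neither the law of $r$ nor $K$ depends on the drive or the initial state. Until the first event, the unnormalized state evolves with the usual no-jump operator~\cite{haroche},
\begin{equation}
\dot V=-\big(iH+\tfrac12K\big)V,\qquad V(0)=1 .
\end{equation}
\item The first event is a measurement. It occurs at time $u$ with outcome $j$ with probability density $\Tr\big(E_j(u)V(u)\rho V(u)^\dagger\big)$, where $E_j\geq0$ and $\sum_jE_j=K$.
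\item The event is also a preparation. The state at readout, $\rho_{r,u,j}$, depends on the initial state $\rho$ only through $(r,u,j)$. It is otherwise arbitrary and may depend on the drive.
\end{enumerate}
We also allow $r$ to name a time at which the first measurement is forced if it has not yet occurred. After that time $V=0$.

The third step leaves room for any number of later events and any classical feedback. The definition covers projective measurements in any bases at any random times, and hence the first scenario of Ref.~\cite{bryant1}. It also covers spontaneous emission, thermal excitation, dephasing and resets, with arbitrarily modulated rates.

For fixed $r$ the state at readout is
\begin{equation}
\label{eq:channel}
V(t)\rho V(t)^\dagger+\sum_j\int_0^t\!\Tr\big(E_jV\rho V^\dagger\big)\,\rho_{r,u,j}\,du ,
\end{equation}
with a similar term for a forced event. Decompose $E_j$ and $\rho_{r,u,j}$ into eigenvectors. One sees that every Kraus operator other than $V(t)$ has rank at most one, as is familiar for measure-and-prepare maps~\cite{hsr}.

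Let $\Phi$ be the channel \eqref{eq:channel}, averaged over $r$ and written in the frame that rotates with the drive. We define the Rabi amplitude and its loss by
\begin{equation}
\label{eq:amp}
A=\tfrac14\Tr\big[\sigma_y\Phi(\sigma_y)+\sigma_z\Phi(\sigma_z)\big],\qquad L=1-A .
\end{equation}
Thus $A$ is the in-phase contrast of the oscillation, averaged over two starting points a quarter cycle apart.

Exponential damping is usually exact only in a limit. Suppose a sequence of environments and time scales $T$ has $A(vT)\to\re e^{-v\Gamma}$ for each $v>0$. We call $\gamma=\re\Gamma$ the damping rate, in units of $1/T$. The imaginary part of $\Gamma$ is a frequency shift.

\section{Consequences}
\label{sec:consequences}

Our main result compares two drives, primed and unprimed, in the same environment.

\begin{description}
\item[Theorem 1:] Let
\begin{equation}
\label{eq:R}
R=3+\max_{0<\theta<2\pi}\frac{4\sin^2\theta}{e^{2\sqrt{\theta(2\pi-\theta)}}-1}\,.
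\end{equation}
For every passive environment, every readout time, and any two drives, even time-dependent ones,
\begin{equation}
\label{eq:main}
L'\leq R\,L .
\end{equation}
Damping rates, when they exist, obey $\gamma'\leq R\,\gamma$. For any two distinct Rabi frequencies, neither inequality holds with a smaller constant.
\end{description}

The maximum lies near $\theta=0.64$, and $R\approx3.0326$. The proof traps the loss between two multiples of a quantity on which the drive has no effect.

\subsection{A single Kraus operator}

Write $M=m_0+\mathbf m\cdot\boldsymbol\sigma$ with complex coefficients. Since $\sigma_yM\sigma_y+\sigma_zM\sigma_z=2(m_0-m_x\sigma_x)$, the contribution of $M$ to \eqref{eq:amp} is
\begin{equation}
a(M)=|m_0|^2-|m_x|^2 .
\end{equation}
Its weight is $w(M)=\frac12\Tr M^\dagger M=|m_0|^2+\|\mathbf m\|^2$. The weights of the Kraus operators of a channel sum to one.

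\begin{description}
\item[Lemma 1:] If $M$ has eigenvalues $\mu_1,\mu_2$, then
\begin{equation}
\label{eq:kraus}
\frac{|\det M|-w}{2}+\re\mu_1\bar\mu_2\leq a\leq\frac{|\det M|+w}{2}\,.
\end{equation}
\end{description}

\emph{Proof.} We have $\det M=m_0^2-\mathbf m\cdot\mathbf m$. Hence $|m_0|^2\leq|\det M|+\|\mathbf m\|^2$, which gives the upper bound.

For the lower bound, use $m_0=(\mu_1+\mu_2)/2$ and $\mathbf m\cdot\mathbf m=(\mu_1-\mu_2)^2/4$. The triangle inequality gives
\begin{align}
a+\tfrac12w&=\tfrac12\big(3|m_0|^2-|m_x|^2+|m_y|^2+|m_z|^2\big)\nonumber\\
&\geq\tfrac12\big(3|m_0|^2-|\mathbf m\cdot\mathbf m|\big)\nonumber\\
&=\tfrac14\big(|\mu_1|^2+|\mu_2|^2\big)+\re\mu_1\bar\mu_2 .
\label{eq:chain}
\end{align}
Finally, $|\mu_1|^2+|\mu_2|^2\geq2|\det M|$. \hfill$\square$

For rank one, the lemma says $|a|\leq w/2$. This contains the known fidelity limit of $3/4$ for measuring and re-preparing a qubit on a great circle~\cite{derka}. Determinants play a similar role in the decay of entanglement~\cite{konrad}.

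\subsection{The geometric phase}

Fix $r$, and let a tilde denote the rotating frame. Then $d\tilde V/du=-\frac12\tilde K\tilde V$, so
\begin{equation}
\det\tilde V(t)=e^{-\ell},\qquad \ell=\tfrac12\int_0^t\Tr K\,du .
\end{equation}
The \emph{exposure} $\ell$ is independent of the drive. After a forced event we set $\ell=\infty$.

The eigenvalues of $\tilde V$ need not be real, because a sequence of null results can imprint a geometric phase~\cite{gebhart}. Such a phase costs exposure.

\begin{description}
\item[Lemma 2:] If $\ell<\infty$ and an eigenvalue of $\tilde V(t)$ has argument $\theta\in[0,2\pi)$, then $\ell\geq2\sqrt{\theta(2\pi-\theta)}$.
\end{description}

\emph{Proof.} Let $\psi_0$ be a unit eigenvector for this eigenvalue, and put $\psi(u)=\tilde V(u)\psi_0/\|\tilde V(u)\psi_0\|$. Then
\begin{equation}
\dot\psi=-\tfrac12\big(\tilde K-\langle\tilde K\rangle\big)\psi,\qquad \psi(t)=e^{i\theta}\psi(0).
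\end{equation}
In particular, $\langle\psi|\dot\psi\rangle=0$. The standard deviation of a positive $2\times2$ matrix is at most half its trace, so $\|\dot\psi\|\leq\frac14\Tr K$. The curve therefore has length $\mathcal L\leq\ell/2$.

It remains to apply the isoholonomic inequality $\mathcal L^2\geq\theta(2\pi-\theta)$~\cite{montgomery,hornedal}. For completeness we give a Fourier proof in the manner of Hurwitz.

Traverse the curve at constant speed over $[0,1]$, and expand $\psi=\sum_{k\in\mathbb Z}c_ke^{iq_ku}$ with $q_k=\theta+2\pi k$. The numbers $p_k=\|c_k\|^2$ satisfy
\begin{equation}
\sum p_k=1,\quad\sum p_kq_k=0,\quad\sum p_kq_k^2=\mathcal L^2 .
\end{equation}
Now $(q_k-\theta)(q_k-\theta+2\pi)=4\pi^2k(k+1)\geq0$. Averaging with the weights $p_k$ gives the inequality. \hfill$\square$

\subsection{The bound}

Put $D=e^{-\ell}$. For $M=\tilde V(t)$ we have $\re\mu_1\bar\mu_2=D\cos2\theta$. For every other Kraus operator, $\mu_1\mu_2=0$. Summing \eqref{eq:kraus} at fixed $r$ yields
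\begin{equation}
\label{eq:sandwich}
\tfrac12(1-D)\leq L_r\leq\tfrac32(1-D)+2D\sin^2\theta .
\end{equation}
By Lemma~2 and \eqref{eq:R}, the right side is at most $\frac R2(1-D)$. Averaging over $r$, we find for every drive
\begin{equation}
\tfrac12\,\E(1-D)\leq L\leq\tfrac R2\,\E(1-D).
\end{equation}
This proves \eqref{eq:main}. For rates, \eqref{eq:main} gives
\begin{equation}
1-\re e^{-v\Gamma'}\leq R\,\big(1-\re e^{-v\Gamma}\big),
\end{equation}
and we divide by $v$ and let $v\to0$.

If the chance of the first event does not depend on the state, then $K$ is a multiple of the identity and $\theta=0$. In that case $R$ may be replaced by $3$.

\subsection{Dilute bursts}

To construct environments we need one more tool. Let
\begin{equation}
\xi=e^{-i\omega t}\langle\sigma_z-i\sigma_y\rangle ,
\end{equation}
which is constant under the drive alone. A \emph{burst} is any disturbance of bounded duration described by a channel, possibly chosen at random from a finite list.

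A channel acts affinely on the Bloch vector. A burst that starts at time $u$ therefore sends $\xi$ to $\alpha\xi+J(u)$, where
\begin{equation}
J(u)=e^{-2i\omega u}\beta_2\bar\xi+e^{-i\omega u}\big(\beta_0+\beta_1\langle\sigma_x\rangle\big)
\end{equation}
and the coefficients do not depend on $u$. Averaging over $u$ shows that $|\alpha|\leq1$. The amplitude \eqref{eq:amp} of one burst is $\re\alpha$.

\begin{description}
\item[Lemma 3:] Let independent copies of a burst start at the points of a Poisson process of rate $\lambda/T$. For fixed $S$ and $T\to\infty$,
\begin{equation}
\xi(t)=e^{-\lambda(1-\alpha)t/T}\,\xi(0)+O(1/T)
\end{equation}
uniformly for $0\leq t\leq ST$, whatever happens when bursts overlap.
\end{description}

\emph{Proof.} With probability $1-O(1/T)$, no burst contains $0$ or $t$ and no two bursts overlap in between. Up to that error we may apply each rotating-frame map at its starting time. The mean then obeys
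\begin{equation}
\dot\xi=(\lambda/T)\big[(\alpha-1)\xi+J(t)\big],
\end{equation}
and the derivative of $\langle\sigma_x\rangle$ is also $O(1/T)$. Variation of constants leaves the remainder
\begin{equation*}
\frac\lambda T\int_0^te^{-\lambda(1-\alpha)(t-u)/T}J(u)\,du .
\end{equation*}
Each term of the integrand is $e^{-i\omega u}$ or $e^{-2i\omega u}$ times a bounded function with derivative $O(1/T)$. One integration by parts shows that the remainder is $O(1/T)$. \hfill$\square$

\subsection{The constant is optimal}

Fix $\omega\neq\omega'$. Call a pure state \emph{planar} if its Bloch vector lies in the $yz$ plane. A planar state at angle $\chi$ at time $u$ appears at angles $\chi-\omega u$ and $\chi-\omega'u$ in the two rotating frames. By choosing $\chi$ and waiting at most $2\pi/|\omega-\omega'|$, the environment can realize any pair of angles. We may thus design its action in the two frames independently.

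Let $\theta\in(0,\pi)$ maximize \eqref{eq:R}, and put $\ell=2\sqrt{\theta(2\pi-\theta)}$ and $c=2\pi/\ell$. For $0\leq p\leq\ell$ prescribe
\begin{align}
\tilde K(p)&=1+\sigma_z,\\
\tilde K'(p)&=1+e^{-icp\sigma_x/2}\,\sigma_z\,e^{icp\sigma_x/2}.
\end{align}
Each is twice the projector on a planar state. Divide $[0,\ell]$ into $N$ steps, and realize each step by a short pulse of $K$ at a suitable time. We let the pulse widths tend to zero and then let $N\to\infty$.

In the first frame, $\tilde V=e^{-\ell(1+\sigma_z)/2}$, which saturates the upper bound in \eqref{eq:kraus}. In the second frame, differentiation confirms that
\begin{equation}
\tilde V'(p)=e^{-p/2}e^{-icp\sigma_x/2}e^{p(ic\sigma_x-\sigma_z)/2}.
\end{equation}
Hence $\tilde V'(\ell)=-e^{-\ell/2}\exp(i\pi\sigma_x-\ell\sigma_z/2)$.

The square of the last exponent is $-(\pi-\theta)^2$, so the eigenvalues are $e^{-\ell/2}e^{\pm i\theta}$. Moreover $m_y=0$, $m_z$ is real, $m_x$ is imaginary, and $|m_x|>|m_z|$. Every step in the proof of the lower bound in \eqref{eq:kraus} is then an equality.

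If an event occurs, let the environment cancel the remaining pulses and later reset the system. The corresponding Kraus operator is proportional to $\ket{f}\bra{h}$. Here $h$ is fixed by the frame and by the pulse in which the event occurred. It is planar, since all the matrices involved are real in a basis where $\sigma_y$ and $\sigma_z$ are real.

For unit vectors, $w=\frac12$ and $a=\frac14(f_yh_y+f_zh_z)$ in terms of Bloch components. Time the reset so that $f$ is parallel to $h$ in the first frame and antiparallel in the second. Then $a=w/2$ in the first frame and $a=-w/2$ in the second.

Consequently $L$ tends to the left side of \eqref{eq:sandwich}, $L'$ tends to the right side, and $L'/L\to R$.

Finally, repeat this burst at dilute Poisson times, adding the pulses if bursts overlap. The result is again a passive environment. By Lemma~3 its damping rates are $\lambda L$ and $\lambda L'$. This completes the proof of Theorem~1. \hfill$\square$

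\section{Application: Rabi Oscillations Experiments}
\label{sec:ap}

The usual experiment prepares $\ket e$ and records only the probability $\mathcal P_g=\frac12(1-W)$, where $W(t,\omega)=\langle\sigma_z\rangle$. We now work with this signal alone, and with events that measure the population, as in Ref.~\cite{bryant1}.

Let each event be a controlled-NOT from the system onto a two-level probe. The probes start in $\ket0$ and have no dynamics of their own. A \emph{schedule} is a random, locally finite set of event times, together with an assignment of a probe to each event. We require its law to be independent of the drive and invariant under time translations. Any correlations are allowed.

If every event has its own probe, we call the events \emph{distinguishable}. Each is then a projective measurement of $\sigma_z$. If several events share a probe, the probe holds only a parity and does not reveal which event flipped it. We call such events \emph{indistinguishable}.

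Let $\gamma\geq0$ be continuous on $[0,\infty)$. We say that $\gamma$ is \emph{attainable} by a class of schedules if there is a complex function $\Gamma$, with $\re\Gamma=\gamma$, that has the following property. For every finite set $F$ of positive frequencies and every $\epsilon>0$, some schedule in the class and some $T\geq1/\epsilon$ give
\begin{equation}
\label{eq:attain}
\big|W(t,\omega)-\re e^{i\omega t-\Gamma(\omega)t/T}\big|\leq\epsilon
\end{equation}
for all $\omega\in F$ and $0\leq t\leq T/\epsilon$. In words, one environment reproduces the weakly damped sinusoids at all the tested frequencies.

\subsection{Predictive Probability}

In the basis $\ket0\pm\ket1$ of a probe, an event acts on the system as $1$ or as $-\sigma_z$. Tracing out the probes therefore amounts to tossing a fair coin for each probe and, on tails, applying $\sigma_z$ at all of its events. Each such flip reverses the sense of rotation.

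Let $s(u)=\pm1$ start at $+1$ and change sign at every flip. For any schedule we obtain
\begin{equation}
\label{eq:W}
W(t,\omega)=\E\cos\omega X_t,\qquad X_t=\int_0^ts(u)\,du .
\end{equation}

Recall that $f$ is positive definite if every matrix $f(\omega_i-\omega_j)$ is positive semidefinite. The property survives sums, products, pointwise limits and taking real parts.

We shall also need to remove a jump at the origin. If $g$ is continuous and agrees with a positive definite function except at $0$, then $g$ is positive definite. To see this, replace each $\omega_i$ by $N$ distinct nearby points sharing its coefficient equally. Let the points coalesce, and then let $N\to\infty$. The diagonal terms contribute only $O(1/N)$.

\begin{description}
\item[Lemma 4:] Suppose $\gamma$ is attainable. Fix $F$ and $v>0$, let $\epsilon\to0$ in \eqref{eq:attain}, and put $t=vT$ and $h=\pi/\min F$. There are real random variables $Z$ such that
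\begin{equation}
\label{eq:Z}
\E e^{i\omega Z}\to e^{-v\Gamma(\omega)},\qquad\omega\in F,
\end{equation}
and $Z=0$ whenever no event occurs in $(0,t+h]$.
\end{description}

\emph{Proof.} Let $I=X_{t+h}-X_t$, let $\kappa=\pm1$ be its sign, and put $d=h-|I|\in[0,h]$. By stationarity $|I|$ has the law of $|X_h|$. Hence
\begin{equation}
\E\big[1-\cos(\pi d/h)\big]=1+W(h,\pi/h)\to0,
\end{equation}
and so $\E d\to0$.

For $0\leq u\leq h$ we have $|X_{t+u}-X_t-\kappa u|\leq d$. Thus $W(t+u,\omega)=\E\cos\omega(\kappa X_t+u)+o(1)$, and
\begin{equation}
W(t,\omega)-iW\big(t+\tfrac{\pi}{2\omega},\omega\big)=\E e^{i\omega\kappa X_t}+o(1).
\end{equation}
By \eqref{eq:attain}, the left side is $e^{i\omega t-v\Gamma(\omega)}+o(1)$. Take $Z=\kappa X_t-t$. \hfill$\square$

Define $f_v(\omega)=e^{-v\Gamma(\omega)}$ for $\omega>0$, with $f_v(0)=1$ and $f_v(-\omega)=\overline{f_v(\omega)}$. Since $F$ is arbitrary, Lemma~4 shows that $f_v$ is positive definite.

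Now let the events be distinguishable. Write $Q(t)$ for the probability of at least one event in $(0,t]$. Write
\begin{equation}
B(\omega)=1+W(\pi/\omega,\omega)
\end{equation}
for the measured defect after half a cycle.

\begin{description}
\item[Lemma 5:] For distinguishable events and all $t,\omega>0$,
\begin{equation}
\label{eq:finite}
\big|W-(1-Q(t))\cos\omega t\big|\leq\tfrac12Q(t)+\tfrac23B(\omega).
\end{equation}
\end{description}

\emph{Proof.} Suppose $N\geq1$ events cut $[0,t]$ into gaps $\tau_0,\dots,\tau_N$. The signs in all gaps after the first are independent and fair. Averaging over them in \eqref{eq:W} gives $\prod_j\cos\omega\tau_j$, whose modulus is at most $\frac12(\cos^2\omega\tau_0+\cos^2\omega\tau_N)$.

By stationarity, both $\tau_0$ and $\tau_N$ are distributed according to $dQ$ on $(0,t]$. The left side of \eqref{eq:finite} is therefore at most
\begin{equation}
\label{eq:cos2}
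\tfrac12Q(t)+\tfrac12\int_0^t\cos2\omega u\;dQ(u).
\end{equation}

The increment $Q(u+\delta)-Q(u)$ is the probability of an event in $(0,\delta]$ and none in $(-u,0]$. It is nonincreasing in $u$, so $Q$ is concave. By local finiteness $Q(0+)=0$. Its density is thus a positive mixture of indicator functions of intervals $(0,b)$.

For each such indicator, the integral in \eqref{eq:cos2} is $\sin\big(2\omega\min(b,t)\big)/(2\omega)$, which is at most $\min\big(b,\frac1{2\omega}\big)$. Mixing over $b$ bounds the integral by $Q\big(\frac1{2\omega}\big)$.

Lastly, take $t=\pi/\omega$. The angles $\omega\tau_j$ sum to $\pi$, so at most one exceeds $\pi/2$. If an event falls within $\frac1{4\omega}$ of the midpoint, no angle exceeds $\frac\pi2+\frac14$, and the product of cosines is at least $-\frac14$. Otherwise it is at least $-1$. Hence $B(\omega)\geq\frac34Q\big(\frac1{2\omega}\big)$. \hfill$\square$

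Lemma~5 bounds $Q$ in terms of the signal at any frequency:
\begin{equation}
\label{eq:Qbound}
Q(t)\leq2\big(1-|W(t,\omega)|\big)+\tfrac43B(\omega).
\end{equation}
Apply the lemma again at a second frequency $\omega'$, at a time $t'\leq t$ for which $\omega't'$ is a multiple of $\pi$. Eliminating $Q$ gives
\begin{multline}
\label{eq:test}
1-|W(t',\omega')|\leq3\big(1-|W(t,\omega)|\big)\\
+2B(\omega)+\tfrac23B(\omega').
\end{multline}
This inequality involves four measured probabilities and nothing else. It holds at any strength of damping.

\begin{description}
\item[Theorem 2:] A continuous law $\gamma$ is attainable by distinguishable events if and only if
\begin{equation}
\label{eq:dist}
\gamma(\omega)=\gamma(0)+\int(1-\cos\omega\tau)\,\nu(d\tau)
\end{equation}
for a positive measure $\nu$ on $[0,\infty)$ of total mass $\gamma(0)$. Every such law is attainable without a frequency shift.
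\end{description}

\emph{Proof.} For necessity, fix $\omega_0>0$ and include it in $F$ in Lemma~4. Within a bounded time after $t+h$, the signal at $\omega_0$ reaches modulus $e^{-v\gamma(\omega_0)}+o(1)$. Also $B(\omega_0)\to0$. By \eqref{eq:Qbound}, the probability that $Z=0$ is at least $2e^{-v\gamma(\omega_0)}-1-o(1)$.

A characteristic function remains positive definite when the atom at zero is subtracted. Therefore
\begin{equation}
f_v(\omega)+1-2e^{-v\gamma(\omega_0)}
\end{equation}
is positive definite. Take the real part, divide by $v$, and let $v\to0$ and then $\omega_0\to0$. After removing the jump at the origin, we find that $2\gamma(0)-\gamma(|\omega|)$ is positive definite.

This function is continuous and even, with value $\gamma(0)$ at the origin. By Bochner's theorem it equals $\int\cos\omega\tau\,\nu(d\tau)$ with $\nu$ of mass $\gamma(0)$. That is \eqref{eq:dist}.

For sufficiency, we may assume $\gamma(0)>0$. Consider a burst of $m+1$ equally spaced events spanning a time $\tau$. A flip at time $u$ sends $\xi$ to $e^{-2i\omega u}\bar\xi$, so only an even number of flips contributes to $\alpha$. This has probability $\frac12$, and it leaves the signs in the $m$ gaps independent and fair.

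Each reversed gap multiplies $\xi$ by $e^{-2i\omega\tau/m}$. Hence
\begin{equation}
\alpha=\tfrac12e^{-i\omega\tau}\cos^m(\omega\tau/m)\to\tfrac12e^{-i\omega\tau}
\end{equation}
as $m\to\infty$. For $\tau=0$ we use a single event, with $\alpha=\frac12$.

Draw $\tau$ from a finitely supported approximation to $\nu/\gamma(0)$. Dirichlet's approximation theorem provides an arbitrarily large $\Lambda$ with $e^{i\omega\Lambda}$ as close to $1$ as we wish for all $\omega\in F$. Replace $\tau$ by $\Lambda-\tau>0$ with probability $\frac12$, which cancels the imaginary part of $\alpha$ to any accuracy.

With $\lambda=2\gamma(0)$, the rate $\lambda(1-\alpha)$ is then arbitrarily close to \eqref{eq:dist} on $F$. Lemma~3 gives \eqref{eq:attain} for large $T$. \hfill$\square$

Distinguishable events can thus produce frequency-dependent damping, provided they come in bursts. But always $\gamma(0)\leq\gamma(\omega)\leq3\gamma(0)$, and a point mass $\nu$ reaches both ends of this range. No positive power of $\omega$ is attainable.

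\subsection{Predictive Probability and Indistinguishability}

Let us now allow events to share probes. The restriction on the mass of $\nu$ disappears.

\begin{description}
\item[Theorem 3:] A continuous law $\gamma$ is attainable by general schedules if and only if
\begin{equation}
\label{eq:indist}
\gamma(\omega)=\gamma(0)+b\,\omega^2+\int(1-\cos\omega\tau)\,\nu(d\tau),
\end{equation}
where $b\geq0$ and $\nu$ is a positive measure on $(0,\infty)$ with $\int\min(1,\tau^2)\,\nu(d\tau)<\infty$. Every such law is attainable without a frequency shift and with at most two events per probe.
\end{description}

\emph{Proof.} If $\gamma$ is attainable, then $|f_v|^2$ is positive definite. Removing its jump at the origin shows that $e^{-2v\gamma(|\omega|)}$ is positive definite for every $v>0$. By the theorems of Schoenberg and of L\'evy and Khintchine~\cite{berg}, a continuous, even, nonnegative function has this property exactly when it has the form \eqref{eq:indist}.

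Conversely, let two events a time $\tau/2$ apart share a probe. Either both flip or neither does, so
\begin{equation}
\alpha=\tfrac12\big(1+e^{-i\omega\tau}\big).
\end{equation}
Mix $\tau$ with $\Lambda-\tau$ as before. Such pairs then contribute any positive multiple of $1-\cos\omega\tau$ to $\lambda(1-\alpha)$, to any accuracy on $F$. Single events contribute any positive constant.

Finite sums of these terms approximate \eqref{eq:indist} on $F$, since $\omega^2=\lim_{\tau\to0}2(1-\cos\omega\tau)/\tau^2$. Lemma~3 finishes the proof. \hfill$\square$

For $0<p<2$, rescaling $\tau$ shows that
\begin{equation}
\int_0^\infty(1-\cos\omega\tau)\,\tau^{-1-p}\,d\tau\propto\omega^p .
\end{equation}
The power $p=2$ comes from $b$. On the other hand, $1-\cos2y\leq4(1-\cos y)$ implies $\gamma(2\omega)\leq4\gamma(\omega)$. A positive power $\omega^p$ is therefore attainable exactly when $p\leq2$.

\subsection{Comparison With Experiment and With the Standard Theory}

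In the trapped-ion experiment~\cite{meekhof}, oscillations were recorded for vibrational levels $n=0,\dots,16$. As summarized in Ref.~\cite{bonifacio}, they were fitted by damped sinusoids with
\begin{equation}
\label{eq:data}
\gamma_n=\gamma_0(1+n)^{0.7},\qquad
\Omega_n=\Omega_0\frac{L_n^1(0.202^2)}{\sqrt{1+n}},
\end{equation}
where $L_n^1$ is a Laguerre polynomial, $\gamma_0=11.9\times10^3\,\mathrm{s}^{-1}$, and $\Omega_0/2\pi=94$~kHz. Following Ref.~\cite{bryant1}, we treat each doublet as a two-level system in the same environment.

The ratio $\gamma_n/\gamma_0$ exceeds $R$ already at $n=4$, and it reaches about $7.3$ at $n=16$. By Theorem~1, no passive environment can give the amplitude \eqref{eq:amp} these rates.

For stationary measurements of the population, we can test the fitted curves directly, at their actual damping. Equation~\eqref{eq:data} gives $\omega_{16}/\omega_0\approx2.908$ and
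\begin{equation}
\pi\gamma_0/\omega_0\approx0.0316,\qquad\pi\gamma_{16}/\omega_{16}\approx0.0791 .
\end{equation}
Take $t=5\pi/\omega_0$ and $t'=14\pi/\omega_{16}<t$. The left side of \eqref{eq:test} is $0.67$, while the right side is $0.55$. No schedule of distinguishable events reproduces both curves.

This conclusion concerns the published fits. To remove the violation, one of the four probabilities would have to move by at least $0.008$. We have not analyzed the raw data.

Indistinguishable events face no such bound. In the Lamb--Dicke limit, $\Omega_n\propto\sqrt{1+n}$ and the reported law is $\gamma\propto\Omega^{1.4}$. Theorem~3 attains it exactly in the limit of weak damping, using pairs with $\nu(d\tau)\propto\tau^{-2.4}d\tau$.

The nested scenario of Ref.~\cite{bryant1} is not subject to our theorems, for a different reason. When the readout is at step $n$, it places an event at step $k$ with probability $\binom nk\beta^k(1-\beta)^{n-k}$. The chance of an event at a given early time then depends on when the experimenter later decides to look. Those weights do not describe a single process of events. The pairs of Theorem~3 do.

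The standard explanations of \eqref{eq:data} invoke intensity noise~\cite{schneider,bonifacio}, couplings that depend on the motion~\cite{murao,serra}, or jumps to a third level~\cite{difidio}. These are not passive environments of a fixed two-level system, and our results do not count against them. The closest relative of Theorem~3 is the model of Bonifacio \emph{et al.}~\cite{bonifacio}. There a random evolution time gives $\gamma\propto\log(1+\omega^2\tau^2)$, which is one member of the family \eqref{eq:indist}.

In Bloch--Redfield theory, the damping follows the noise spectrum at the Rabi frequency~\cite{ithier} and can vary by any factor. Theorem~1 shows that, once this factor exceeds $R$, no passive environment can imitate the bath, however elaborate its classical memory.

\section{The Role of Indistinguishability}
\label{sec:role}

Within the schedules of Section~\ref{sec:ap}, Bryant's conclusion now has an exact form. Frequency dependence alone is no evidence of indistinguishability, since Theorem~2 allows it. A ratio of damping rates above $3$ is proof of it, and no lower threshold would be valid.

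The reason is simple. A measurement that leaves a permanent record removes at least half of the amplitude. Whatever follows can at worst reverse the sign of the other half. The loss per burst thus lies between $\frac12$ and $\frac32$. When two events share a record, the second can erase what the first has written, and the lower limit is gone.

Our notion of indistinguishability concerns the records and needs only ordinary quantum mechanics. None of the arguments uses the time-asymmetric boundary conditions of Ref.~\cite{bryant1}. Nor does a large ratio certify a quantum memory, since \eqref{eq:W} represents shared probes by classical, correlated phase flips. It shows that the disturbances are not all of the measure-and-prepare type.

Theorem~1 does not cover feedback on the outcomes of general weak measurements, or leakage out of the two levels. Theorems~2 and~3 classify weak, exponential damping only. We also do not claim that shared probes caused the damping in the ion experiment.

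\section{Conclusion}

Passive measurement can change the damping of Rabi oscillations from one drive to another by a factor of at most $R\approx3.0326$. The bound holds for arbitrary event statistics and classical feedback, and it cannot be improved.

For stationary measurements of the population, the attainable laws are now known completely. They are \eqref{eq:dist} when events leave separate records and \eqref{eq:indist} when events may share them. Inequality~\eqref{eq:test} lets an experimenter rule out the first case from four measured probabilities.

\end{document}
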